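\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,bbm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\t}{\mathbbm{1}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Jones}{\mathrm{J}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Ch}{\mathsf{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title{The cohomology algebras of the Jones annular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40; Secondary 16E45, 20J06}
\keywords{Jones annular algebras, Yoneda product, Poincar\'e series}

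\begin{abstract}
We give an explicit model for the cohomology of the Jones annular algebras on an even number of strands, including the Yoneda product, over any ring and for any parameter. From it we obtain the Poincar\'e series over every field. Over a field, the cohomology algebra either equals that of the cyclic group or is not finitely generated. In characteristic zero it is, in the second case, a free associative algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an augmented algebra over a commutative ring $R$, with trivial module $\t$. Its \emph{homology} is $\Tor^A_*(\t,\t)$, and its \emph{cohomology} is $\Ext_A^*(\t,\t)$, an algebra under the Yoneda product. For the Temperley--Lieb \cite{BH,Sroka}, Brauer \cite{BHP} and partition algebras \cite{BHPPartition,Boyde}, the homology agrees in a range with that of the group of invertible diagrams. Boyd, Boyde, Randal-Williams and Sroka \cite{BBRS} described the homology of the even Temperley--Lieb algebras beyond that range, and asked for the Yoneda product \cite[Question 1.6]{BBRS}.

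We study the corresponding problem on the cylinder. The Jones annular algebra $\Jones_n(\delta)$ of \cite{Jones} has as basis those pairings of $2n$ points, $n$ on each end of a cylinder, which can be drawn without crossings. Closed loops are evaluated to $\delta\in R$. The invertible diagrams are the rotations, and killing all other diagrams gives a retraction onto $RC_n$, hence an augmentation. Boyde \cite[Theorems 1.4 and 1.5]{Boyde} proved that
\begin{equation}\label{eq:map}
\Tor_q^{\Jones_n(\delta)}(\t,\t)\longrightarrow H_q(C_n;R)
\end{equation}
is an isomorphism for $q\le \frac n2-1$, and for all $q$ if $n$ is odd or $\delta$ is invertible. We leave aside the three-dimensional algebra $\Jones_2(\delta)$, and assume throughout that $n=2m\ge4$.

\subsection{Results: Fields}

Let $\kk$ be a field of characteristic $p\ge0$. By Boyde's theorem only $\delta=0$ remains to be considered. We write $T$ for the tensor algebra and $*$ for the free product of algebras.

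\begin{theorem}\label{thm:ring}
Let $E=\Ext^*_{\Jones_n(0)}(\t,\t)$, taken over $\kk$.
\begin{enumerate}
\item If $m$ is even and $p\ne2$, then $E\cong H^*(C_n;\kk)$.
\item In every other case $E$ has exponential growth and is not finitely generated.
\item If $m$ is odd, and $p=0$ or $p\ge m$, then $E\cong H^*(C_n;\kk)*T(Y)$ for a graded vector space $Y$. If moreover $p\neq m$, then $E\cong T(Y)$ is a free associative algebra, and $Y$ has Poincar\'e series
\[\frac{t^{n-1}(1-t^2)}{1-t-t^3+t^{n-1}-t^n+t^{n+1}}.\]
\end{enumerate}
\end{theorem}

For example, the rational cohomology of $\Jones_6(0)$ is free on generators of degrees $5,6,8,9,9,10,\dots$. By contrast, the rational Betti numbers of a Temperley--Lieb algebra are at most one \cite{Sroka,BBRS}.

We also find the dimensions in every characteristic. Write $[\mathcal S]$ for $1$ or $0$ according as a statement $\mathcal S$ holds or fails. Put $h_k=1/(1-t)$ if $p\mid k$, and $h_k=1$ otherwise. For $p>0$, define rational functions $g_k(x)$ of $x$ and $t$ by
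\begin{equation}\label{eq:g}
\begin{aligned}
(1+t^{-1}x)\,g_k(x)&=1-t^{-2}x^{k+1} &&(1\le k<p),\\
(1+t^{-1}x)\,g_k(x)&=(1-t^{-2}x^p)\,g_l(x^p)\\
&\quad-[p\nmid k+1]\bigl(t^{-2}x^{k+1}+t^{-3}x^{p(l+1)}\bigr) &&(l=\lfloor k/p\rfloor\ge1).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:series}
Outside case (1) of Theorem \ref{thm:ring},
\[\sum_q\dim_\kk\Tor_q^{\Jones_n(0)}(\t,\t)\,t^q=h_n+\frac{t^{n-1}h_m^2}{F}.\]
Here $F=(1-t-t^3-t^n+2t^{n+1})/(1-t^2)$ if $p=0$ or $p>m$, and otherwise
\[F=\frac{(1-t+t^2)\,g_m(t^2)-(1+[p=2])\,t^2-t^n+[p\nmid m+1]\,t^{n+1}}{1-t}.\]
\end{theorem}

For $n=4$ and $p=2$ the series is $(1-2t-t^3)/\bigl((1-t)(1-2t-2t^3)\bigr)$.

\subsection{Results: Arbitrary rings}

Both theorems come from a model which is valid for all $R$ and $\delta$. Let $\Gamma_k$ be the truncated divided power algebra, with basis $\gamma_0=1,\gamma_1,\dots,\gamma_k$ and product $\gamma_i\gamma_j=\binom{i+j}{i}\gamma_{i+j}$, where $\gamma_i=0$ for $i>k$.

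\begin{definition}\label{def:M}
Let $M'$ be the free $R$-algebra on generators $a_{k,i}$ of degree $2k+2i-1$ and $b_{k,i}$ of degree $2k+2i$, for $1\le k\le m$ and $i\ge0$. Put $a=\sum a_{k,i}\gamma_kv^i$ and $b=\sum b_{k,i}\gamma_{k-1}v^i$, with $v$ a formal variable. Define the differential by comparing coefficients in
\[da=a^2+\delta\gamma_1+v\sum_{r\ge1}\gamma_rb^r\quad(\text{over }\Gamma_m),\qquad db=ab-ba\quad(\text{over }\Gamma_{m-1}).\]
Let $Z$ be the complex with basis $c_q$ (for odd $q\ge3$ and even $q\ge n$) and $s_q$ (for $q\ge2$), where $q$ is the degree. Its differential is $dc_{q+1}=m!\,c_q$ for even $q\ge n$ and $ds_{q+1}=2s_q$ for even $q\geq2$, and is zero on the other basis elements. Set $M=M'*T(Z)$.
\end{definition}

The subalgebra generated by the $a_{k,0}$ is the planar model of \cite[Theorem 1.1]{BBRS}.

Write $\Ch(G;X)$ for the chain complex of a group $G$ with coefficients in $X$, and $[j]$ for raising degrees by $j$. Let $\varepsilon$ be the rank one $C_m$-module on which a generator acts by $(-1)^{m-1}$, and put $\kappa=\Ch(C_m;\varepsilon)$. There is a diagonal $\Ch(C_m)\to\kappa\otimes\kappa$, dual to the cup product, and $\Ch(C_n)$ coacts on $\kappa$ on either side through $C_m\subset C_n$.

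With the linear part $da_{m,i}=mb_{m,i-1}$ of the differential, the $a_{m,i}$ and $b_{m,i}$ span the usual periodic model of $\Ch(C_m)[n-1]$. Define a map $\theta$ from the generators of $M$ to this complex. It fixes $a_{m,i}$ and $b_{m,i}$, satisfies
\[\theta(c_{n-1+2i})=(m-1)!\,a_{m,i},\qquad\theta(c_{n+2i})=b_{m,i}\qquad(i\ge0),\]
and kills the other generators. Write $\theta'(x)\otimes\theta''(x)\in\kappa\otimes\kappa$ for the diagonal of $\theta(x)$, with summation understood.

\begin{theorem}\label{thm:main}
For all $R$ and $\delta$, the bar complex of $\Jones_n(\delta)$ is chain homotopy equivalent to
\[\Ch(C_n)\oplus(\kappa\otimes M\otimes\kappa)[n-1],\]
and \eqref{eq:map} is induced by the projection to the first summand. Up to homotopy, the coproduct dual to the Yoneda product is the usual one on $\Ch(C_n)$. On $y\otimes x_1\cdots x_r\otimes y'$, with the $x_j$ generators of $M$, it is the sum of the left coaction on $y$, the right coaction on $y'$, and
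\[\sum_j\pm\bigl(y\otimes x_1\cdots x_{j-1}\otimes\theta'(x_j)\bigr)\otimes\bigl(\theta''(x_j)\otimes x_{j+1}\cdots x_r\otimes y'\bigr),\]
with Koszul signs.
\end{theorem}

This determines the product in all cases. For $0<p<m$, however, we do not extract from it a presentation by generators and relations. The bottom degree of the model gives the optimal form of Boyde's range.

\begin{corollary}\label{cor:range}
The map \eqref{eq:map} is an isomorphism for $q\le n-2$. Its kernel for $q=n-1$ is $R/(\delta)$ if $m$ is odd and $R/(2,\delta)$ if $m$ is even. If this module vanishes, then \eqref{eq:map} is an isomorphism for all $q$.
\end{corollary}

\subsection{Methods}

We cut the bar complex at the diagrams without through-strands. Between the first and last cuts lies a dga $L$ of loops on the cylinder. This is the annular version of the dga of planar loops of \cite{BBRS}, and Proposition \ref{prop:reduction} is the analogue of their Theorem 1.3. The acyclicity we need is that of the Mayer--Vietoris complex of \cite{Boyde}, which is in turn modelled on a complex of Sroka \cite{Sroka}.

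Up to homotopy, $L$ turns out to be generated by two kinds of picture. The first consists of $k$ ovals placed around the cylinder. We write these chains down as shuffle products, and they give $M'$. The second is a single loop, and gives $Z$. It is governed by Connes' cyclic category, and it is the source of the freeness in Theorem \ref{thm:ring}.

\section{Algebra}

\subsection{Bar complexes}

Let $\cD$ be a linear category, with composition written from left to right. In this subsection all morphism groups and modules are free over the ground ring, and identities are basis elements. For a right module $X$ and a left module $Y$, the normalised bar complex $B(X,\cD,Y)$ is spanned by composable \emph{strings}
\[f_0|f_1|\cdots|f_q\qquad(q\ge1),\]
with $f_0\in X$ and $f_q\in Y$. The \emph{inner entries} $f_1,\dots,f_{q-1}$ are morphisms, and the string is zero if one of them is an identity. Each bar marks an object, called its \emph{height}. The differential is $\sum(-1)^{i-1}d_i$, where $d_i$ deletes the $i$-th bar, and is zero for $q=1$. We grade by the number of bars, so that $H_{q+1}=\Tor_q^{\cD}(X,Y)$.

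Suppose now that $\cD$ is $\Z$-linear, has objects $1,\dots,k$, and that $G$ is a group of automorphisms of $k$. Let $\gr_k$ be the quotient of $B(X,\cD,Y)$ by the strings with no bar of height $k$. Let $\hat X$ be the complex of strings $f_0|\cdots|f_q$, now with $q\ge0$, in which $f_0\in X$, the target of $f_q$ is $k$, and all bars have height less than $k$. Define $\hat Y$ symmetrically. Call a string \emph{tame} if its bars of height $k$, if any, are consecutive and separated by elements of $G$.

\begin{lemma}\label{lem:top}
Let $P$ be a complex of left modules such that $P_0=\cD(-,k)$, and each $P_r$ with $r\ge1$ is a sum of modules $\cD(-,j)$ with $j<k$. Assume that $P(j)$ is acyclic for $j<k$, and that $\Z G\to P(k)$ is a quasi-isomorphism. Then:
\begin{enumerate}
\item $H_*(\hat X)\cong H_*(X\otimes_\cD P)$.
\item The tame strings span a quasi-isomorphic subcomplex of $B(X,\cD,Y)$. Its image in $\gr_k$ is $B(\hat X,\Z G,\hat Y)$, and is quasi-isomorphic to $\gr_k$.
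\end{enumerate}
\end{lemma}

\begin{proof}
For a left module $N$, let $S(N)$ be the bar complex of $X$ and $N$ over the objects less than $k$, augmented by $X\otimes_\cD N$ in degree zero. Then $S(P_0)=\hat X$, and $S(P_r)$ is contractible for $r\ge1$. So $\hat X\to S(P)$ is a quasi-isomorphism. The inclusion $X\otimes_\cD P\to S(P)$ is one too, because $P$ is acyclic at the objects less than $k$. This gives (1).

For $X=\cD(k,-)$, the complex $\hat X$ is a dga $\hat\cD$ under concatenation, and we have just shown that $\Z G\to\hat\cD$ is a quasi-isomorphism. For general $X$, splitting strings at their bars of height $k$ identifies $\gr_k$ with $B(\hat X,\hat\cD,\hat Y)$. Now (2) follows from homotopy invariance of the bar construction.
\end{proof}

\begin{lemma}\label{lem:weight}
Consider a map between bounded below complexes of free $\Z[\delta]$-modules which preserves a non-negative weight grading, with $\delta$ of weight one. If it is a quasi-isomorphism modulo $\delta$, then it is a chain homotopy equivalence.
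\end{lemma}

\begin{proof}
The $\delta$-adic filtration is finite in each weight, so the map is a quasi-isomorphism. Its source and target are bounded below and free.
\end{proof}

\subsection{Poincar\'e series}

Let $\Gamma$ be a graded-commutative $\kk$-algebra of finite type, with augmentation ideal $\bar\Gamma$ in degrees at least $2$. Let $N$ be a cohomologically graded dg module of finite type. We grade $\Tor^\Gamma(\kk,N)$ by internal degree minus homological degree, write $P_N$ for its Poincar\'e series, and put $g_\Gamma=1/P_\kk$. Let $\sigma=1/(1-t^2)$. The formula in (1) below goes back to Gulliksen \cite{Gulliksen}.

\begin{lemma}\label{lem:series}
\begin{enumerate}
\item Let $\Gamma\ltimes N$ be the square-zero extension, with $N$ in degrees at least $2$. Naturally in $N$,
\[\Tor^{\Gamma\ltimes N}(\kk,\kk)\cong T\bigl(\Tor^\Gamma(\kk,N)[-1]\bigr)\otimes\Tor^\Gamma(\kk,\kk).\]
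In particular $g_{\Gamma\ltimes N}=g_\Gamma(1-t^{-1}P_N)$.
\item If $u$ has degree $2$, then $g_{\kk\oplus\bar\Gamma[u]}=\sigma g_\Gamma-(\sigma-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to a shift, the part of the bar complex with $r$ entries in $N$ computes $\kk\otimes^L_\Gamma N\otimes^L_\Gamma\dots\otimes^L_\Gamma N\otimes^L_\Gamma\kk$. By commutativity this is $(\kk\otimes^L_\Gamma N)^{\otimes r}\otimes(\kk\otimes^L_\Gamma\kk)$.

(2) The $r$-th term of the bar complex is $\bar\Gamma^{\otimes r}[u_1,\dots,u_r]$. Take as basis the monomials in $u_1$ and the differences $u_{i+1}-u_i$. The $i$-th face kills $u_{i+1}-u_i$ and renumbers the other variables. So the part of positive length splits as
\[\bigoplus_{l\ge0}\kk[u]\otimes\bar B\otimes(u\kk[u]\otimes\bar B)^{\otimes l},\]
where $\bar B$ is the corresponding part for $\Gamma$. Its homology has series $\sigma(P_\kk-1)/(1-(\sigma-1)(P_\kk-1))$. Add $1$ and invert.
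\end{proof}

\begin{lemma}\label{lem:golod}
Let $p>0$, give $\gamma_j$ degree $ej$ with $e>0$ even, and put $x=t^e$. Then $g_{\Gamma_k}=g_k(x)$.
\end{lemma}

\begin{proof}
For $k<p$ we have $\Gamma_k=\kk[\gamma_1]/(\gamma_1^{k+1})$, and the periodic resolution gives the first line of \eqref{eq:g}. Otherwise write $k=pl+r$ with $0\le r<p$. By Lucas' theorem,
\begin{equation}\label{eq:lucas}
\tilde\Gamma:=\Gamma_{pl+p-1}=\Gamma_{p-1}\otimes\Gamma'_l,
\end{equation}
where $\Gamma_l'\cong\Gamma_l$ is spanned by the $\gamma_{pj}$. The K\"unneth theorem and induction settle the case $r=p-1$.

If $r<p-1$, then $\Gamma_k=\tilde\Gamma/I$, where $I=\gamma_1^{r+1}\mathfrak a$ and $\mathfrak a=\Gamma_{p-1}\otimes\kk\gamma_{pl}$. We use a standard argument for Golod homomorphisms; compare \cite[Lemma 1.2]{RS}. We have $\mathfrak a^2=0$, and $I\to\mathfrak a$ is zero on $\Tor^{\tilde\Gamma}(\kk,-)$ by the K\"unneth theorem. Let $\mathcal F$ be the Tate resolution of $\kk$ over $\tilde\Gamma$, which is a dga and is minimal \cite{GL}. Every cycle of $I\mathcal F$ bounds in $\mathfrak a\mathcal F$. Hence $H=H_{>0}(\mathcal F/I\mathcal F)$ is represented by cycles in $\mathfrak a\mathcal F/I\mathcal F$, all of whose products vanish.

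Golod's construction \cite{Golod} now applies. Take $(\mathcal F/I\mathcal F)\otimes T(H)$, with $H$ raised by one homological degree, and add to the differential the term which multiplies by the cycle representing the first letter. This is a minimal resolution of $\kk$ over $\Gamma_k$. Thus $g_{\Gamma_k}=g_{\tilde\Gamma}(1-t^{-2}P_I)$, with $P_I$ taken over $\tilde\Gamma$. The periodic resolution of $\gamma_1^{r+1}\Gamma_{p-1}$ gives
\[g_{\tilde\Gamma}P_I=\frac{x^{k+1}+t^{-1}x^{p(l+1)}}{1+t^{-1}x},\]
and \eqref{eq:g} follows.
\end{proof}

\section{Jones annular algebras}

By Lemma \ref{lem:weight} and base change, it will be enough to work over $\Z[\delta]$.

\begin{definition}
The category $\cJ$ has objects $0,\dots,m$, where $k$ stands for $2k$ points on a circle, numbered modulo $2k$. A basis of $\cJ(j,k)$ consists of the \emph{diagrams}: pairings of $2j$ points on the left end of a cylinder and $2k$ points on the right which can be drawn without crossings. Each pair is a \emph{through-strand}, a \emph{left arc} or a \emph{right arc}. Composition is gluing, with each closed loop replaced by $\delta$. Let $\cJ_+$ be the full subcategory on $1,\dots,m$, and let $G_k\cong C_{2k}$ be the group of rotations of $k\geq1$.
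\end{definition}

We have $\cJ(m,m)=\Jones_n(\delta)$, and a zigzag exhibits $k$ as a retract of $k+1$ for $k\ge1$. So $\Jones_n(\delta)$ is Morita equivalent to $\cJ_+$, and $\t$ corresponds to a module concentrated at $m$. We may therefore compute with $B(\t,\cJ_+,\t)$. The Yoneda product is the cup product on its dual. It is dual to the coproduct which cuts a string in two at each bar of height $m$.

Let $W=\cJ(0,-)$ and $W'=\cJ(-,0)$. A diagram without through-strands is uniquely the composite of a diagram in $W'$ and a diagram in $W$.

\begin{definition}
The dga $L$ is $B(W,\cJ_+,W')$, augmented by $\cJ(0,0)$ in degree zero. Its product is $(f_0|\cdots|f_q)(f'_0|\cdots|f'_r)=f_0|\cdots|f_qf'_0|\cdots|f'_r$.
\end{definition}

The \emph{weight} of a string of diagrams is the number of closed loops in the picture obtained by gluing its entries. Giving $\delta$ weight one, the differentials preserve weight.

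From here until Proposition \ref{prop:reduction} we work over $\Z$ with $\delta=0$. Let $\bar\cJ$ be the quotient of $\cJ_+$ by the diagrams without through-strands. These diagrams act as zero on $W$ and $W'$, since they create loops. The algebra $L$ is free on the strings whose inner entries all have through-strands, and its complex of indecomposables is
\[Q=B(W,\bar\cJ,W').\]

Call an arc \emph{short} if it has the form $\{i,i+1\}$. There are two pairings of $2k$ points by short arcs: $e_k$, with arcs $\{2i-1,2i\}$, and $o_k$, with arcs $\{2i,2i+1\}$. They coincide when $k=1$.

Let $\Lambda(j,k)$ be the set of diagrams which have through-strands, whose through-strands preserve parity, whose right arcs belong to $e_k$, and whose left arcs belong to $o_j$. These form a copy of Connes' cyclic category, as observed by Jones (see \cite{Penneys}). The faces insert an arc of $e_k$, the degeneracies cap off an arc of $o_j$, and the cyclic operator rotates by two steps. Write $\Lambda_k$ for the full subcategory on $1,\dots,k$. For $f\in\Lambda(j,k)$ we have $e_jf=e_k$ and $fo_k=o_j$, with no loops formed. So the elements $e_k$ and $o_k$ define maps from the constant modules $\Z$ to $W$ and $W'$, and an inclusion
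\[B(\Z,\Z\Lambda_m,\Z)=\Ch(\Lambda_m)[1]\subset Q\]
into weight one, where $\Ch(\Lambda_m)$ denotes the chains on the nerve.

\begin{lemma}\label{lem:MV}
Lemma \ref{lem:top} applies to the full subcategory of $\bar\cJ$ on $1,\dots,k$ with $G=G_k$, to $\Z\Lambda_k$ with $G=C_k$, and to their opposites.
\end{lemma}

\begin{proof}
We use the Mayer--Vietoris complex of \cite{Boyde}. Let $P_r(j)$ have as basis the pairs $(f,S)$, where $f$ is a diagram from $j$ to $k$ in the given category and $S$ is a set of $r$ short right arcs of $f$. The differential is the alternating sum over deletions of an element of $S$. Erasing the arcs in $S$ shows that $P_r$ is a sum of modules represented by $k-r$, with $r<k$.

The summand of $P(j)$ belonging to $f$ is the augmented chain complex of the simplex on the short right arcs of $f$. Since $j\le k$, any $f$ other than a rotation has a right arc. That arc cuts off a disc, and an innermost arc in the disc is short. So the summand is acyclic unless $f$ is a rotation.

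For the opposite categories, reflect the cylinder, and in the case of $\Lambda$ also rotate by one step.
\end{proof}

For $e\in\{e_k,o_k\}$, let $\alpha_e\in\hat W$ be the signed sum of the $k!$ strings which insert the arcs of $e$ one at a time. At each bar, the arcs already present are listed in a fixed order compatible with their cyclic order. Faces cancel in pairs, so $\alpha_e$ is a cycle of degree $k-1$ and weight zero.

\begin{lemma}\label{lem:K}
The homology $K_k$ of $\hat W$ is free on the classes $\alpha_e$. The stabiliser of $e$ in $G_k$ acts on the class of $\alpha_e$ by the sign of its permutation of the arcs. For $\Lambda_k$, the homology of $\hat\Z$ maps isomorphically to $\Z\alpha_{e_k}$. The mirror statements hold for $W'$, with $o_k$ in the last sentence.
\end{lemma}

\begin{proof}
The complex $W\otimes_{\bar\cJ}P$ has as basis the pairs $(f,S)$ with $f\in W(k)$ and $|S|<k$. The summand belonging to $f$ is acyclic unless all arcs of $f$ are short, in which case it is the augmented chain complex of the boundary of a simplex. By Lemma \ref{lem:top}, $H_*(\hat W)$ is therefore free of rank $|\{e_k,o_k\}|$ and lies in degree $k-1$. In the same way $H_*(\hat\Z)$ has rank one.

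Now $\hat W$ splits according to the weight and the composite pairing. Consider the summand of weight zero and pairing $e$. Send $f_0|\cdots|f_q$ to the chain $S_1\supseteq\dots\supseteq S_q$, where $S_i$ is the set of right arcs of $f_i\cdots f_q$. Each $S_i$ is nonempty because the heights are less than $k$, and is a proper subset of $e$ because there are no loops. This is an equivariant chain map to the augmented order complex of the nonempty proper subsets of $e$. It takes $\alpha_e$ to the fundamental class of this sphere.

So each $\alpha_e$ generates a direct summand of the homology of its own summand of $\hat W$, and comparing ranks finishes the proof for $\hat W$. Finally, $\alpha_{e_k}$ lies in $\hat\Z$.
\end{proof}

Filter $Q$ by the maximal height of a bar. By Lemmas \ref{lem:top} and \ref{lem:K},
\[\gr_kQ\simeq\Ch(G_k;K_k\otimes K_k)[2k-1].\]
For $k\ge2$, the module $K_k\otimes K_k$ is the sum of two modules induced from the trivial module of $C_k$. One is generated by the pair $(e_k,e_k)$, which closes up to $k$ loops. The other is generated by $(e_k,o_k)$, which closes up to one loop. By Shapiro's lemma,
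\begin{equation}\label{eq:gr}
\gr_kQ\simeq\underbrace{\Ch(C_k)[2k-1]}_{\text{weight }k}\ \oplus\ \underbrace{\Ch(C_k)[2k-1]}_{\text{weight }1}\qquad(k\ge2),
\end{equation}
while $\gr_1Q=\Ch(C_2)[1]$ has weight one.

The weight one part of $Q$ is $\Z(e_1|e_1)\oplus\tilde Q$, where $\tilde Q$ is the kernel of the map sending each string with one bar to $1$ and the other strings to $0$.

\begin{lemma}\label{lem:Z}
There is a quasi-isomorphism $Z\to\tilde Q$ which takes the $s_q$ to strings of height one and the $c_q$ to tame strings in $\Ch(\Lambda_m)[1]$. On the span of the $c_q$, the induced map to the weight one summand of $\gr_mQ$ is homotopic to $\theta$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:top} and \ref{lem:K}, for $k\ge2$ the complex $\Ch(\Lambda_k,\Lambda_{k-1})[1]$ maps quasi-isomorphically to the weight one summand of \eqref{eq:gr}. The category $\Lambda_1$ is a point. Hence $\tilde Q[-1]$ is quasi-isomorphic to the sum of the reduced chain complexes of $\Lambda_m$ and $C_2$.

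The groups $H^q(\Lambda_k,\Lambda_{k-1};\Z)=H^{q-2k+2}(C_k;\Z)$ vanish for odd $q$ and for $q<2k-2$. So $H^*(\Lambda_k;\Z)$ lies in even degrees, the restrictions to $\Lambda_{k-1}$ are onto, and each group is a quotient of the cohomology of the whole cyclic category. That category has classifying space $\mathbb{CP}^\infty$ \cite{Connes}, so the groups are cyclic. Counting ranks and orders,
\[H^{2j}(\Lambda_k;\Z)=\Z\quad(j<k),\qquad H^{2j}(\Lambda_k;\Z)=\Z/k!\quad(j\ge k).\]
Thus $Z$ has the same cohomology as $\tilde Q$, with the $c_q$ accounting for $\Lambda_m$ and the $s_q$ for $C_2$. As these are complexes of free abelian groups, any such isomorphism is realised by a chain map. By Lemma \ref{lem:top} we may take its values on the $c_q$ to be tame.

For $j\ge m-1$, the map $H^{2j}(\Lambda_m,\Lambda_{m-1})\to H^{2j}(\Lambda_m)$ is injective with cokernel of order $(m-1)!$. For a suitable generator of the target it is multiplication by $(m-1)!$, and so agrees with $\theta^*$. Since all the cohomology lies in a single parity, the two chain maps are homotopic.
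\end{proof}

We return to $\Z[\delta]$. Put $G=G_m$, and let $U\subset\hat W$ and $U'\subset\hat W'$ be the spans of the loop-free strings, for $k=m$. Their differentials do not involve $\delta$. Put
\[\kappa_0=B(U,\Z G,\t),\qquad\kappa_0'=B(\t,\Z G,U').\]
By Lemma \ref{lem:K} and Shapiro's lemma, both are equivalent to $\kappa[m]$.

\begin{proposition}\label{prop:reduction}
Inclusion and concatenation define a homotopy equivalence
\[B(\t,\Z[\delta]G,\t)\oplus(\kappa_0'\otimes L\otimes\kappa_0)\longrightarrow B(\t,\cJ_+,\t).\]
\end{proposition}

\begin{proof}
Concatenation is a chain map because diagrams without through-strands annihilate $\t$. By Lemma \ref{lem:weight} we may set $\delta=0$. Filter by the number of entries without through-strands. The differential does not decrease this number, since the composite of two such entries contains a loop. The associated graded of the target is
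\[B(\t,\bar\cJ,\t)\oplus\bigoplus_{r\ge0}B(\t,\bar\cJ,W')\otimes Q^{\otimes r}\otimes B(W,\bar\cJ,\t).\]
That of the source is the same expression with the three bar complexes replaced by $B(\t,\Z G,\t)$, $\kappa_0'$ and $\kappa_0$. These are quasi-isomorphic subcomplexes by Lemmas \ref{lem:top} and \ref{lem:K}. The filtration is finite in each degree, so the result follows.
\end{proof}

\section{The model}

\subsection{Ovals}

A \emph{word} is a linear order on a nonempty set $S$ of at most $m$ labels. Let $w_0,\dots,w_r$ be words on $S$ which are rotations of one another, and consider the poset
\[\Pi=\{0<1<2\}^S\times\{0<\dots<r\}.\]
At $(\lambda,j)\in\Pi$, call $s\in S$ \emph{unborn}, \emph{alive} or \emph{dead} according as $\lambda(s)$ is $0$, $1$ or $2$.

Define a functor $\Pi\to\cJ$ as follows. The element $(\lambda,j)$ goes to the object with two adjacent points for each living label, listed in the order $w_j$. Along a morphism, a label which stays alive gives two parallel through-strands. A birth gives a right arc, a death gives a left arc, and a birth followed by a death gives a factor $\delta$. The diagram is annular because the $w_j$ define the same cyclic order.

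For a simplex $\pi=(\pi_0\le\dots\le\pi_{q+1})$ of $\Pi$, let $\langle\pi\rangle\in L_q$ be the string of images of its $q+1$ steps, provided that all labels are unborn at $\pi_0$, all are dead at $\pi_{q+1}$, and some label is alive at each interior vertex. Otherwise put $\langle\pi\rangle=0$. Let $\zeta$ be the Eilenberg--Zilber shuffle product of the top simplices of the factors of $\Pi$. It does not depend on an ordering of $S$, since those factors have even dimension. Put
\[\tau[w_0,\dots,w_r]=\langle\zeta\rangle\in L_{2|S|+r-1}.\]
This element has weight $|S|$, is invariant under relabelling, and vanishes if two consecutive words agree.

\begin{lemma}\label{lem:tau}
Omitting $\tau$ from the notation, we have
\begin{equation}\label{eq:cobar}
\begin{aligned}
d[w_0,\dots,w_r]={}&-\sum_j(-1)^j[w_0,\dots,\widehat{w_j},\dots,w_r]\\
&+\sum_{S=S_1\sqcup S_2}\sum_j(-1)^j[w_0,\dots,w_j]_{S_1}[w_j,\dots,w_r]_{S_2},
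\end{aligned}
\end{equation}
except that $d[s]=\delta$ for a single letter $s$. Here $S_1$ and $S_2$ are nonempty, a subscript denotes restriction of words, and the first sum is absent if $r=0$.
\end{lemma}

\begin{proof}
Let $\pi$ be a maximal simplex. We claim that
\[\langle\partial\pi\rangle=-d\langle\pi\rangle+\sum_i(-1)^i\langle\pi_{\le i}\rangle\langle\pi_{\ge i}\rangle.\]
The sum is over those $i$ for which the labels at $\pi_i$ split into a nonempty dead set $S_1$ and a nonempty unborn set $S_2$, and the two factors are formed using $S_1$ and $S_2$ respectively.

If every interior vertex has a living label, the claim is the definition of $d$. If at least two have none, all terms vanish. Suppose that exactly one, $\pi_i$, has none. If all labels are unborn or all are dead at $\pi_i$, then it is adjacent to an end, and the face $d_i$ cancels the neighbouring outer face. Otherwise only the face $d_i$ survives, and it gives the stated product.

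Now sum over $\zeta$. The shuffles passing through the vertex determined by $(S_1,S_2,j)$ are the concatenations of a shuffle for $S_1$ with one for $S_2$. Their signs multiply, because $2|S_2|$ is even, and $i=2|S_1|+j$. This gives the second sum in \eqref{eq:cobar}.

It remains to expand $\langle\partial\zeta\rangle$ by the Leibniz rule. The last factor of $\Pi$ gives the first sum. For a label, the faces $0<1$ and $1<2$ contribute zero, as they have the wrong endpoints. The face $0<2$ produces an entry $\delta\cdot\mathrm{id}$. Unless $|S|=1$ and $r=0$, either this is an inner entry at positive height or there is an interior vertex with no living label, so the contribution is zero. In the exceptional case it gives $d[s]=\delta$.
\end{proof}

\subsection{The periodic model}

We compare three free dgas over $\Z[\delta]$, whose generators carry sets of labels.

The first, $\Omega_{\mathrm{bar}}$, is generated by symbols $[w_0,\dots,w_r]$, set to zero when two consecutive words agree. Its differential is that of Lemma \ref{lem:tau}. This is a cobar differential with a central curvature term, so $d^2=0$. The lemma gives a dga map $\tau\colon\Omega_{\mathrm{bar}}\to L$.

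The second, $\Omega_{\mathrm{cyc}}$, is generated by symbols $[c]$ for cyclic orders $c$. Its differential is the case $r=0$ of the same formula.

The third, $\Omega_{\mathrm{per}}$, has generators $a_i(w)$ of degree $2|w|+2i-1$ and $b_i(w)$ of degree $2|w|+2i$, for words $w$ and $i\ge0$. To define its differential, adjoin central variables $z_s$ with $z_s^2=0$, and put $z_V=\prod_{s\in V}z_s$. For a word $w$ on $S$ with first letter $s$, let $\rho w$ be the word obtained by moving $s$ to the end, and put
\[a(w)=\sum_{i,\ \emptyset\ne V\subset S}a_i(w|_V)z_Vv^i,\qquad h(w)=1+\sum_{i,\ s\in V\subset S}b_i(w|_V)z_Vv^i.\]
Write $\bar h(w)=h(w)h(\rho w)\cdots h(\rho^{|S|-1}w)$, and require
\begin{equation}\label{eq:per}
\begin{aligned}
da(w)&=a(w)^2+\delta\sum_{s'\in S}z_{s'}+v\,(\bar h(w)-1),\\
dh(w)&=a(w)h(w)-h(w)a(\rho w).
\end{aligned}
\end{equation}
Setting any one variable to zero turns these into the equations for the corresponding subword, or into $0=0$. They therefore define $d$ consistently. The second equation telescopes to $d\bar h(w)=a(w)\bar h(w)-\bar h(w)a(w)$, which gives $d^2a(w)=0$. The identity $\bar h(w)h(w)=h(w)\bar h(\rho w)$ gives $d^2h(w)=0$.

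Now forget the labels, sending $a_i(w)$ to $a_{|w|,i}$ and $b_i(w)$ to $b_{|w|,i}$. The elementary symmetric functions of the $z_s$ multiply like the $\gamma_k$. So $a(w)$ becomes $a$, the series $h(w)$ becomes $1+z_sb$, and $\bar h(w)$ becomes $\sum_{r\ge0}\gamma_rb^r$. Thus \eqref{eq:per} becomes Definition \ref{def:M}. In particular $M'$ is a dga.

\begin{proposition}\label{prop:model}
There is a dga map $\psi\colon M\to L$ which is a chain homotopy equivalence.
\end{proposition}

\begin{proof}
For each of the three algebras, let $\Omega[S]$ be the complex spanned over $\Z$ by the elements $\delta^{|S\setminus V|}x_1\cdots x_r$, where the label sets of the generators $x_j$ partition a subset $V\subset S$. Map $\Omega_{\mathrm{bar}}$ and $\Omega_{\mathrm{per}}$ to $\Omega_{\mathrm{cyc}}$ by sending $[w]$ and $a_0(w)$ to the cyclic order of $w$, and all other generators to zero.

For a fixed label set $S$, the linear parts of both $\Omega_{\mathrm{bar}}$ and $\Omega_{\mathrm{per}}$ are free $\Z\Sigma_S$-resolutions of the permutation module on cyclic orders. The first is the bar resolution. The second is the periodic resolution
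\[db_i(w)=a_i(w)-a_i(\rho w),\qquad da_{i+1}(w)=\sum_jb_i(\rho^jw).\]
Filtering by the power of $\delta$ and the number of factors, we see that $\Omega_{\mathrm{bar}}[S]\to\Omega_{\mathrm{cyc}}[S]$ is a surjective quasi-isomorphism.

Relabelling acts freely on the generators of $\Omega_{\mathrm{per}}$. By induction on $|S|$ and then on degree, we can therefore lift to a dga map $\phi\colon\Omega_{\mathrm{per}}\to\Omega_{\mathrm{bar}}$ over $\Omega_{\mathrm{cyc}}$, which preserves the complexes $\Omega[S]$ and commutes with relabelling. As $\tau$ is invariant under relabelling, $\tau\phi$ descends to $M'$.

The complex $\tilde Q\otimes\Z[\delta]$ is a subcomplex of $L$, since a single loop can only come free when its last bar is deleted. So Lemma \ref{lem:Z} extends our map to $\psi\colon M\to L$. It preserves weight if $a_{k,i}$ and $b_{k,i}$ have weight $k$ and $Z$ has weight one.

By Lemma \ref{lem:weight} we may set $\delta=0$. Both algebras are free, so by filtering by word length it suffices to prove that $\psi$ is a quasi-isomorphism on indecomposables. In weight one this is Lemma \ref{lem:Z}, because the complex spanned by the $a_{1,i}$ and $b_{1,i}$ retracts onto $a_{1,0}$, which maps to $e_1|e_1$. In weights greater than $m$, the complex $Q$ is acyclic by \eqref{eq:gr}.

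Let $2\le k\le m$. In weight $k$, all graded pieces of $Q$ other than $\gr_kQ$ are acyclic, and $\psi$ uses only heights at most $k$. The linear part of $\phi$ is a comparison of free resolutions. It therefore suffices to show that $\tau$ maps the bar complex $\Ch(C_k)[2k-1]$ quasi-isomorphically to the weight $k$ part of $\gr_kQ$.

The terms of $\tau[w_0,\dots,w_r]$ which reach height $k$ are those in which all births precede all deaths. They are tame, with at most $r+1$ bars of height $k$. Those with exactly $r+1$ such bars sum to
\[\pm\,\alpha_{e_k}|\rho_1|\cdots|\rho_r|\alpha'_{e_k},\]
where $\alpha'_{e_k}$ is the mirror cycle and $\rho_j\in C_k$ is the rotation from $w_{j-1}$ to $w_j$. Filter the source by $r$ and the target by the number of bars of height $k$. By Lemma \ref{lem:K}, each spectral sequence is concentrated in one row, and the map on $E^1$ is the Shapiro equivalence used in \eqref{eq:gr}.
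\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:reduction} and \ref{prop:model} give the equivalence. The quotient map to $RC_n$ kills every string in the second summand, and is the identity on the first.

For the coproduct, we cut $y\,\psi(x_1)\cdots\psi(x_r)\,y'$ at its bars of height $m$. The cuts in $y\in\kappa_0'$ and $y'\in\kappa_0$ give the two coactions. A generator $x$ contributes bars of height $m$ only if it lies in the span $V$ of the $a_{m,i}$, $b_{m,i}$ and $c_q$. By construction, the strings of $\psi(x)$ containing such a bar are tame, and have no loop lying entirely to one side of it. Their sum defines a chain map $V\to B(U,\Z G,U')$, where $V$ carries the linear part of the differential. Cutting these strings is the Alexander--Whitney map
\[B(U,\Z G,U')\longrightarrow(\kappa_0\otimes\kappa_0')[-1].\]
So the coproduct has the stated form, with the composite of these two maps in place of $\theta'\otimes\theta''$.

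The elements of $V$ do not occur in the nonlinear terms of the differential of $M$. Hence a homotopy of this composite extends, as a derivation, to a homotopy of the coproduct, and we need only identify the composite up to homotopy.

The Alexander--Whitney map is natural in $U$ and $U'$, so we may replace these by their homology $K_m$. On the weight $m$ summand of \eqref{eq:gr}, it is then the diagonal $\Ch(C_m)\to\kappa\otimes\kappa$. The same holds on the weight one summand: rotation by one step exchanges $e_m$ and $o_m$ and, being central, acts on $\Ch(G;K_m)$ by a map homotopic to the identity.

Finally, the map from $V$ to these two summands is homotopic to $\theta$. For the $c_q$ this is Lemma \ref{lem:Z}. For the $a_{m,i}$ and $b_{m,i}$, the end of the proof of Proposition \ref{prop:model} shows that the maps agree on integral cohomology, which lies in a single parity. A constant sign on either part is absorbed by negating the $c_q$, or the second summand of the model.
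\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
We have $H_0(M)=R/(\delta)$, while $H_0(\kappa)$ is $R$ for odd $m$ and $R/(2)$ for even $m$. This gives the first two claims. Multiplication by $a_{1,0}$ is a null-homotopy of $\delta$ on $M$. For even $m$, a generator of $C_m$ acts on $\kappa$ both by $-1$ and homotopically to the identity, so $2$ is null-homotopic on $\kappa$. The last claim follows.
\end{proof}

\section{Calculations over a field}

Now let $R=\kk$ and $\delta=0$. The homology of $\kappa$ vanishes if $m$ is even and $p\ne2$. Otherwise $\varepsilon$ is trivial, and it has series $h_m$.

\subsection{The Poincar\'e series}

Put $\Gamma=\Gamma_m$, with $\gamma_k$ in degree $2k$. Write $g=g_\Gamma=1/P$, and abbreviate $\Tor^\Gamma_i(\kk,N)$ to $\Tor_i(N)$.

\begin{proposition}\label{prop:Mprime}
If $p=0$ or $p>m$, the reciprocal of the Poincar\'e series of $H_*(M')$ is $(1-t^n)/(1+t)$. Otherwise it is
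\[g-(\sigma-1)\bigl(1-(1+t)g-\beta\bigr),\]
where $\beta=t^n$ if $p\nmid m+1$ and $\beta=-t^{n-1}$ if $p\mid m+1$.
\end{proposition}

\begin{proof}
Filter $M'$ by the number of letters other than the $a_{k,0}$. Write $a=\sum a_iv^i$ and $b=\sum b_iv^i$. The associated graded differential is
\[da_0=a_0^2,\qquad da_i=a_0a_i+a_ia_0+\gamma_1b_{i-1}\ \ (i\ge1),\qquad db_i=a_0b_i-b_ia_0.\]
Its linear dual is the bar complex of $\Gamma\ltimes N$, where
\[N=\bigoplus_{i\ge1}u^iD,\qquad D=\bar\Gamma\oplus\eta\Gamma_{m-1},\qquad d\eta=\gamma_1,\quad|u|=2,\quad|\eta|=1.\]
So there is a spectral sequence from $\Tor^{\Gamma\ltimes N}(\kk,\kk)$ to $H^*(M')$. If $p=0$ or $p>m$, then $D$ is acyclic and $\Gamma$ is a truncated polynomial algebra, which gives the first claim. Assume from now on that $0<p\le m$.

\emph{The first page.} The module $D$ is the cone of $\gamma_1\colon\Gamma_{m-1}\to\bar\Gamma$. We have $P_{\bar\Gamma}=t(P-1)$. The extension $\kk\gamma_m\to\Gamma\to\Gamma_{m-1}$ gives $\Tor_i(\Gamma_{m-1})\cong\Tor_{i-1}(\kk\gamma_m)$ for $i\ge1$, so $P_{\Gamma_{m-1}}=1+t^{n-1}P$. The map $\gamma_1$ is injective on $\Tor_0$. Let $\mathfrak j\subset\Gamma_{m-1}$ be spanned by the $\gamma_{k-1}$ with $p\mid k$. By Lucas' theorem $\mathfrak j$ is an ideal, and $\gamma_1\mathfrak j=\mathfrak j^2=0$.

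Suppose that $p\nmid m+1$. Multiplication by $\gamma_1$ maps the extension above to the extension of $\Gamma$-modules $\kk\gamma_{m+1}\to\bar\Gamma_{m+1}\to\bar\Gamma$, and is an isomorphism on the submodules. Comparing connecting maps shows that $\gamma_1$ is injective on every $\Tor_i$.

Suppose that $p\mid m+1$. Then $\Gamma=\Gamma_{p-1}\otimes\Gamma'_l$ as in \eqref{eq:lucas}, with $l\ge1$, and $\gamma_{p-1}\Gamma\cong\kk\otimes\Gamma'_l$ is an extension of $\mathfrak j$ by $\kk\gamma_m$. The inclusion of $\kk\gamma_m$ into it is zero on $\Tor$, by the K\"unneth theorem. Hence $\Tor_i(\mathfrak j)\to\Tor_i(\Gamma_{m-1})$ is onto for $i\ge1$. As $\gamma_1\mathfrak j=0$, the map $\gamma_1$ vanishes on these groups.

In both cases we find
\[t^{-1}P_D=P-1-t-\beta P,\]
and the inclusion of $D^0=\bar\Gamma\oplus\eta\mathfrak j$ into $D$ is surjective on $\Tor$. Since $P_N=(\sigma-1)P_D$, Lemma \ref{lem:series}(1) shows that the first page has the claimed series.

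\emph{Degeneration.} Let $M^0$ be the quotient of $M'$ by the $b_{k,i}$ with $p\nmid k$. In this quotient $b$ has coefficients in $\mathfrak j$, so the differential descends and becomes $da=a^2$, $db=ab-ba$. Thus $M^0$ is dual to the bar complex of $\kk\oplus\bar A[u]$, where $A=\Gamma\ltimes u\eta\mathfrak j$. By Lemma \ref{lem:series}, the reciprocal series of $H^*(M^0)$ is
\[\sigma g\,(1-t^{-1}P_{u\eta\mathfrak j})-(\sigma-1).\]
The first page of the spectral sequence for $M^0$ is $\Tor^{\Gamma\ltimes N^0}(\kk,\kk)$, where $N^0=\bigoplus_{i\ge1}u^iD^0$. Its reciprocal series is
\[g\,\bigl(1-(\sigma-1)(P-1)-\sigma t^{-1}P_{u\eta\mathfrak j}\bigr),\]
which is the same. So that spectral sequence degenerates. By the naturality in Lemma \ref{lem:series}(1), its first page surjects onto the first page for $M'$. Hence the spectral sequence for $M'$ degenerates too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:series}]
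By Theorem \ref{thm:main}, it suffices to show that $H_*(M)$ has series $1/F$. As a complex, $M=\bigoplus_rM'\otimes(Z\otimes M')^{\otimes r}$. So its reciprocal series is that of Proposition \ref{prop:Mprime} minus the series of $H_*(Z)$. The latter is $(t^3-t^{n+1})/(1-t^2)$ if $p=0$ or $p>m$. Otherwise it is
\[\frac{t^3+t^n}{1-t^2}+[p=2]\frac{t^2}{1-t},\]
and $g=g_m(t^2)$ by Lemma \ref{lem:golod}. In each case the difference is $F$.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Theorem \ref{thm:ring}]
In case (1) the complex $\kappa$ is acyclic, so Theorem \ref{thm:main} gives the result.

In case (2), let $y$ generate $H_0(\kappa)=\kk$. Put $x=c_3$ if $m\ge3$, and $x=s_2$ if $m=2$, in which case $p=2$. Then $x$ is nonzero in $H_*(Z)$ and $\theta(x)=0$. In $H_*(M)=H_*(M')*T(H_*(Z))$, the classes $x$ and $a_{1,0}x$ generate a free algebra, which gives exponential growth. The classes $y\otimes x^r\otimes y$, for $r\ge0$, are linearly independent, and are primitive by Theorem \ref{thm:main}. Primitives are dual to indecomposables, so $E$ is not finitely generated.

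In case (3), both $2$ and $(m-1)!$ are invertible. Restriction identifies $\mathsf H=H^*(C_n;\kk)$ with $H^*(C_m;\kk)$, so as an $\mathsf H$-bimodule
\[E=\mathsf H\oplus\bigl(\mathsf H\otimes H^*(M)\otimes\mathsf H\bigr)[n-1].\]
Let $Z^\sharp$ be the subcomplex spanned by the $c_q$ with $q\ge n-1$, and write $M=M^\flat*T(Z^\sharp)$, with $M^\flat$ generated by the remaining generators. The map $\theta$ restricts to an isomorphism from $Z^\sharp$ to the periodic model of $\Ch(C_m)[n-1]$. Putting $Y=H^*(M^\flat)[n-1]$, we get
\[E=\mathsf H\oplus\bigoplus_{r\ge0}\mathsf H\otimes(Y\otimes\mathsf H)^{\otimes(r+1)},\]
where $r$ counts letters from $Z^\sharp$.

Take elements with $r$ and $r'$ such letters. By Theorem \ref{thm:main}, their product has two parts. The part coming from $Z^\sharp$ is, up to sign, their concatenation, with the two adjacent factors of $\mathsf H$ multiplied together; it has $r+r'+1$ letters. The part coming from the $a_{m,i}$ and $b_{m,i}$ has $r+r'$ letters. So the algebra map $\mathsf H*T(Y)\to E$ which extends the inclusions of $\mathsf H$ and $1\otimes Y\otimes1$ is triangular with invertible diagonal, and is an isomorphism.

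Finally, $Y$ has series $t^{n-1}/(F+t^{n-1}h_m)$. If $p\ne m$, then $\mathsf H=\kk$ and $h_m=1$, and this is the series in the statement.
\end{proof}

\end{document}
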